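# The polygons of bivariate Horn systems with maximally reducible monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all lattice polygons whose Horn system has, for some parameters, a solution space that splits into one-dimensional monodromy invariant subspaces. The list given by Sadykov and Tanabé consists of zonotopes and Minkowski sums of a triangle with segments parallel to its sides. We show that this list is incomplete and we complete it: segments parallel to certain medians of the triangle must also be allowed. The shorter list turns out to characterise the existence of a Puiseux polynomial basis.

## 1. Introduction

Reducibility of hypergeometric monodromy is well understood, both in one variable [BH] and in several [Be, SW, BMW]. The known criteria do not tell whether a reducible representation splits. Sadykov and Tanabé [ST] studied the extreme case. They call the monodromy *maximally reducible* if the solution space is a direct sum of invariant lines.

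A nonconfluent bivariate Horn system is defined by a convex lattice polygon and a parameter vector. Theorem 6.1 of [ST] asserts that maximally reducible monodromy occurs exactly for zonotopes and for sums of a triangle and segments parallel to its sides. We know of no later change to this classification. Its necessity part is false. Example 6.5 gives a pentagon of neither kind whose system has the basis
$$1,\qquad \frac{1-2x_2-2x_1x_2}{x_2^2},\qquad \frac{(1-2x_2)\sqrt{1-4x_1x_2}}{x_2^2}.$$
The proof of [ST, Proposition 6.6] discards resonant parameters on the ground that they produce Jordan blocks. The example shows that they need not.

The purpose of this paper is to give the complete classification (Theorem 6.1). Call a median of a lattice triangle *narrow* if the other two vertices lie at lattice distance one from it. Segments parallel to narrow medians may be added as well, with one exception: for a unimodular triangle only one median can be used. This yields infinitely many new families. We also prove that the list of [ST] is exactly the list of polygons that admit a Puiseux polynomial basis.

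The necessity proofs cover all holonomic parameters, resonant or not. They translate the problem into one about circles on a torus. Several tools are borrowed.

- Polynomial solutions supported on triangles and parallelograms appear in [ST], and Lemma 5.1 uses the minimal negative supports of [SST, §3.4].
- The deformation of parameters follows [SST, §3.5]. The trace congruence (4.1) is in the spirit of the reducibility ideals of [BC].
- The simple module of Lemma 3.5 goes back to [LS], and Lemma 3.2 is an analogue of the duality in [W].
- The use of Euler's formula is Melchior's [Me].

## 2. Notation, definitions and preliminaries

Throughout, $A$ is an $m\times2$ integer matrix of rank two whose rows $A_i$ are primitive and sum to zero. As in [ST], its polygon $\mathcal P$ has outer normals $A_i$, each repeated according to the lattice length of its side. Adding to $\mathcal P$ a primitive segment with normal $d$ appends the rows $\pm d$. For $c\in\mathbb C^m$ put
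$$L_i(s)=\langle A_i,s\rangle+c_i,\qquad \varphi(s)=\prod_i\Gamma(L_i(s)).$$
We write $\theta_j=x_j\partial/\partial x_j$, $\mathbf e(z)=e^{2\pi\sqrt{-1}z}$ and $(z)_n=z(z+1)\cdots(z+n-1)$.

**Definition 2.1.** For $k\in\mathbb Z^2$ let
$$H_k=x^k\prod_{\langle A_i,k\rangle>0}(L_i(\theta))_{\langle A_i,k\rangle}-\prod_{\langle A_i,k\rangle<0}(L_i(\theta))_{-\langle A_i,k\rangle}.$$
The system $\mathrm{Horn}(A,c)$ is generated by $H_1=H_{e_1}$ and $H_2=H_{e_2}$. The *lattice system* $\mathrm{Lat}(A,c)$ is generated by all $H_k$.

The solutions of the lattice system form an invariant subspace of those of the Horn system. The lattice system is also covariant under $GL_2(\mathbb Z)$. A Horn system is *holonomic* if its rank is finite, and every hypothesis on its monodromy includes holonomicity.

**Definition 2.2.** Let $\Delta$ be a lattice triangle of area $\ell/2$. Let $b_1,b_2,b_3$ be its outer normals, multiplied by the lattice lengths of the sides, so that $\sum b_i=0$. A median with primitive normal $d$ is *narrow* if $\langle d,\cdot\rangle$ takes three consecutive integer values at the vertices.

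Equivalently, the numbers $\det(d,b_i)$ are $\pm(1,1,-2)$ in some order. Then $d=\pm(b_j-b_k)/\ell$ for some $j\ne k$. Hence two different narrow medians satisfy
$$|\det(d,d')|=3/\ell. \tag{2.1}$$

**Definition 2.3.** Points of $T=(\mathbb C/\mathbb Z)^2$ are called *classes*. The *circle* of the $i$-th row is $C_i=\{s\in T: L_i(s)\in\mathbb Z\}$. A *vertex* is a class lying on two non-parallel circles. Let $C$ be a circle with primitive normal $d$.

- The lines in $\mathbb C^2$ lying over $C$ are its *levels*.
- Its *multiplicity* $n(C)$ is the number of rows on $C$ equal to $d$, minus the number equal to $-d$. The circle is *essential* if $n(C)\neq0$. By default $d$ is chosen so that $n(C)\ge0$.
- Its *defect* at $p\in C$ is $\sum_{j:\,p\in C_j}\operatorname{sign}\det(d,A_j)$.
- It is *tame* if all its defects vanish. It is *wild* if it contains exactly two vertices and their defects are $1$ and $-1$.

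Only essential circles contribute to defects. Circles with normals $d,d'$ meet in $|\det(d,d')|$ points. So a circle transversal to a wild one meets it only in its two vertices, and $|\det(d,d')|\le2$.

The *overlap* of two opposite rows $A_i=-A_j=(a,b)$ is $\omega=1-c_i-c_j$, and we put $h=|a|+|b|$. If $\omega$ is a positive integer, it counts the levels on which both gamma factors have poles.

Let $\nu_{ij}=\min(|A_{i1}A_{j2}|,|A_{i2}A_{j1}|)$ if $A_i,A_j$ lie in opposite open quadrants, and $\nu_{ij}=0$ otherwise. Fix a generic $w\in\mathbb R^2$. Let $V$ be the sum of $|\det(A_i,A_j)|$ over the pairs whose cone contains $w$. Let $I\subset\mathbb C[\partial_1,\dots,\partial_m]$ be generated by the two binomials $\partial^{(Ae_j)_+}-\partial^{(Ae_j)_-}$.

**Theorem 2.4** ([DMS], [DMM]).

1. The substitution $f\mapsto y^{-c}f(y^{-A})$ identifies $\mathrm{Horn}(A,c)$, at generic points, with the system formed by $I$ and Euler operators. Its rank is finite if and only if the parameter avoids the quasidegrees of the Andean components of $I$. In that case its singularities are regular ([DMS, Corollary 5.2], [DMM, Theorem 6.3]).
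2. Besides the components of the lattice ideal, $I$ has one $\langle\partial_i,\partial_j\rangle$-primary component of multiplicity $\nu_{ij}$ for each pair with $\nu_{ij}>0$. The Andean components are those with $A_j=-A_i$, and they keep their multiplicity in a generic initial ideal. Moreover $\deg I=V+\sum_{i<j}\nu_{ij}$ ([DMS, §4]).
3. The system defined by two independent rows $A_i,A_j$ alone has $\nu_{ij}$ independent Puiseux polynomial solutions. On their supports $L_i,L_j$ are integers bounded in terms of $A$ ([DMS, Lemma 6.5], [ST, Theorem 4.1]).

## 3. The structure of the space of holomorphic solutions

### 3.1. Holonomicity and duality

**Lemma 3.1.** $\mathrm{Horn}(A,c)$ is holonomic if and only if no opposite pair has $\omega\in\{1,\dots,h-1\}$.

*Proof.* An Andean component comes from rows $A_i=-A_j=(a,b)$ with $ab\ne0$. Over the field of rational functions in the other variables, $I$ is generated by two coprime forms in $\partial_i,\partial_j$ of degrees $|a|$ and $|b|$. The quotient is nonzero exactly in degrees $0,\dots,h-2$. So the quasidegrees are given by $-c_i-c_j\in\{0,\dots,h-2\}$. ∎

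Put $q=(Ae_1)_-$, $q'=(Ae_2)_-$ and $c^*=(1,\dots,1)-c-q-q'$. Passing from $c$ to $c^*$ replaces each circle $C$ by $-C$ and each overlap $\omega$ by $h-\omega$.

**Lemma 3.2.** If $\mathrm{Horn}(A,c)$ is holonomic, then so is $\mathrm{Horn}(A,c^*)$, and the two monodromy representations are dual.

*Proof.* Holonomicity follows from Lemma 3.1. Let $\mathcal R=\mathbb C(x)\langle\theta\rangle$, a ring of global dimension two, and let $M(c)=\mathcal R/\mathcal R(H_1,H_2)$. The two binomials commute, which gives
$$H_2(c+q)H_1(c)=H_1(c+q')H_2(c).$$
This relation is an element $z$ of the syzygy module $Z\subset\mathcal R^2$, which is projective of rank one. The transposition $\theta\mapsto-\theta$ takes $H_1(c+q')$ and $H_2(c+q)$ to $\pm H_1(c^*)$ and $\pm H_2(c^*)$. Thus the cokernel of the composite
$$(\mathcal R^2)^*\to Z^*\xrightarrow{\ z\ }\mathcal R$$
is the transpose of $M(c^*)$.

Its quotient $\mathcal R/Z^*$ is finite-dimensional over $\mathbb C(x)$ and has projective dimension at most one. A nonzero finite-dimensional module has $\mathrm{Ext}^2(\cdot,\mathcal R)\neq0$, so this quotient vanishes. Hence $M(c^*)$ is the transpose of $\mathrm{Ext}^2(M(c),\mathcal R)$, which is the dual connection. ∎

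### 3.2. A bound for the rank

Fix a constant $\rho$, large in terms of $A$. Call $c$ *spread* if at no point do three of the $L_i$, or two with parallel rows, take integer values of modulus at most $\rho$. Let $\nu$ be the sum of the $\nu_{ij}$ over independent pairs.

**Lemma 3.3.** If $c$ is spread, then $\mathrm{Horn}(A,c)$ is holonomic of rank at most $V+\nu$. It has $\nu$ independent Puiseux polynomial solutions supported within a bounded distance of the points $L_i=L_j=0$.

*Proof.* Holonomicity follows from Lemma 3.1. Let $J$ be a generic initial ideal of $I$. A regular holonomic ideal has the same rank as its initial ideals [SST, Theorem 2.5.1]. So the rank is at most the colength of the ideal of $\mathbb C[s]$ generated by the products $\prod_i(L_i)_{a_i}$ with $\partial^a\in J$ [SST, §3.2].

At a zero of this ideal exactly two of the $L_i$ are small integers, and their rows are independent. The zeros belonging to a pair $\{i,j\}$ are simple. They correspond to the standard monomials of $J$ localised at $\langle\partial_i,\partial_j\rangle$. Theorem 2.4(2) now bounds the colength by $V+\nu$.

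Near $L_i=L_j=0$ the remaining gamma factors contribute only nonzero factors to the recurrences. So the polynomials of Theorem 2.4(3) become solutions after their coefficients are rescaled. ∎

### 3.3. The lattice system

Let $\mathcal D=\mathbb C[x_1^{\pm1},x_2^{\pm1}]\langle\theta\rangle$.

**Lemma 3.4.** The module $\mathcal D/\mathrm{Lat}(A,c)$ is holonomic. There is a curve $\Sigma\subset(\mathbb C^*)^2$, independent of $c$, with the following property. The jet of some fixed order of any solution satisfies a linear Pfaffian system whose coefficients are regular off $\Sigma$ and polynomial in $c$.

*Proof.* The principal symbols of the $H_k$ do not depend on $c$. Let $(x,\xi)$ be a common zero with $\xi\neq0$. If no $\langle A_i,\xi\rangle$ vanishes, then $x$ is determined by the direction of $\xi$. If $\langle A_i,\xi\rangle=0$, take $k\perp A_i$; the symbol of $H_k$ then fixes $x^k$.

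So the zero set has dimension two, and off a curve $\Sigma$ it is $\{\xi=0\}$. By the Nullstellensatz, off $\Sigma$ all derivatives of some order reduce to lower ones. ∎

Make $\Phi=\mathbb C(s)\varphi$ a $\mathcal D$-module by $\theta_j\psi=s_j\psi$ and $(x^k\psi)(s)=\psi(s-k)$. Every $H_k$ annihilates $\varphi$. A *solution of* $\mathcal D\psi$ is a function killed by the annihilator of $\psi$.

Call a function *thin* if it is killed by a nonzero polynomial in $\theta$. A series with Zariski dense support is not thin.

**Lemma 3.5.**

1. If the monodromy of $\mathrm{Horn}(A,c)$ is abelian, then any two solutions of $\mathcal D\varphi$ have a nontrivial thin linear combination.
2. Suppose the monodromy is maximally reducible and $\mathcal D\varphi$ has a solution that is not thin. Then for every nonzero $\psi\in\mathbb C[s]\varphi$, the module $\mathcal D\psi$ has no nonzero thin solution.

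*Proof.* By Lemma 3.4, $\mathcal D\varphi$ has a simple submodule $M_0$. Any two nonzero submodules of $\Phi$ intersect, so each of them contains $M_0$. View a solution as a homomorphism from $\mathcal D\psi$ to functions. It is thin exactly when its kernel is nonzero, that is, when it vanishes on $M_0$.

The connection $\mathbb C(x)\otimes M_0$ is simple or zero, and it is a subquotient of the regular connection of the Horn system. So its monodromy is irreducible or zero. In the abelian case its rank is at most one, which proves (1).

In (2), $M_0$ has positive rank and $\mathbb C(x)\otimes\mathcal D\varphi$ is semisimple. A nonzero complement to $\mathbb C(x)\otimes M_0$ would give a nonzero submodule of $\mathcal D\varphi$ not containing $M_0$. Hence $\mathcal D\varphi/M_0$ has rank zero, and so does $\mathcal D\psi/M_0$. ∎

### 3.4. Residue series

Let $C$ be a circle and $p\in C$. Choose coordinates in which $C$ has normal $(0,-1)$. Let $J_\pm$ be the sets of rows through $p$ with $\pm A_{j1}>0$, and put
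$$\delta=|J_-|-|J_+|,\qquad \kappa=\sum_{j\in J_+\cup J_-}\frac{A_{j2}}{|A_{j1}|}.$$
Up to a sign independent of $p$, the number $\delta$ is the defect.

Let $\psi$ be $\varphi$ times a nonzero polynomial in $s_2$. Let $N$ be an integer that bounds the pole order of $\psi$ on all levels of $C$ with $\operatorname{Re}s_2\ll0$. Define
$$f=\sum_{s\in p+\mathbb Z^2}\operatorname*{Res}_{\sigma_1=s_1}\operatorname*{Res}_{\sigma_2=s_2}\ (1-\mathbf e(\sigma_2-p_2))^N\prod_{j\in J_+}(1-\mathbf e(L_j(\sigma)))\ \psi(\sigma)x^\sigma .$$

**Lemma 3.6.** The series $f$ converges when $|x_1|$ is small and $|x_2|$ is less than a high power of $|x_1|$. It is a solution of $\mathcal D\psi$, supported on the levels where the pole order exceeds $N$.

On a level where the pole order is $N+k$, and for $\operatorname{Re}s_1\gg1+|s_2|$, the term at $s$ is a nonzero multiple of

- $x^s$, if $(\delta,k)=(1,1)$, or if $(\delta,k)=(0,2)$ and $\kappa\ne0$;
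- $x^s(\log x_2+\kappa\log x_1+\mathrm{const})$, if $(\delta,k)=(1,2)$.

*Proof.* The multiplier of $\psi$ is periodic, so the formula defines a $\mathcal D$-linear map from $\Phi$ to formal series. The term at $s$ vanishes unless the pole order on its level exceeds $N$ and $L_j(s)\le0$ for some $j\in J_-$. Thus the support lies in a translate of a cone $\{s_2\ge0,\ s_1\ge-\mathrm{const}\cdot s_2\}$. Stirling's formula and $\sum A_i=0$ bound the coefficients exponentially, which gives convergence.

For $s$ as in the statement, put $\sigma=s+\varepsilon$. The integrand is $x^\sigma$, times a holomorphic unit, times
$$\varepsilon_2^{-k}\,\frac{\prod_{J_+}\langle A_j,\varepsilon\rangle}{\prod_{J_-}\langle A_j,\varepsilon\rangle}
=\lambda\,\varepsilon_2^{-k}\varepsilon_1^{-\delta}\Bigl(1+\kappa\frac{\varepsilon_2}{\varepsilon_1}+\cdots\Bigr),\qquad\lambda\ne0.$$
Taking residues gives the stated terms. ∎

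## 4. Abelian monodromy and the arrangement of circles

**Proposition 4.1.** If the monodromy of $\mathrm{Horn}(A,c)$ is abelian, then every circle is tame or wild. If the system has a Puiseux polynomial basis, then every circle is tame.

*Proof.* **A family of representations.** Put $c(t)=c+t\gamma$, where $\gamma\in\mathbb R^m$ has $\mathbb Q$-independent coordinates. Take a base point $x^0\notin\Sigma$. Let $\mathcal V$ be the module of germs $f(x,t)$, holomorphic at $(x^0,0)$, that solve $\mathrm{Lat}(A,c(t))$.

By Lemma 3.4, $\mathcal V$ is a free $\mathbb C\{t\}$-module of finite rank on which monodromy acts. If $f(x,0)=0$, then $f/t\in\mathcal V$. So $\mathcal V/t\mathcal V$ embeds in the solution space of $\mathrm{Horn}(A,c)$, and the monodromy matrices of $\mathcal V$ commute modulo $t$.

**The boundary equation.** Fix $C=C_i$ and choose coordinates with $A_i=(0,-1)$. Substituting $\theta_2=c_i(t)$ in $H_{e_1}$ gives an ordinary hypergeometric operator $E_t$ in $x_1$.

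Its exponents $\alpha_k(t)$ at $0$ come from the rows with $A_{j1}<0$. Its exponents $\beta_k(t)$ at $\infty$ come from the rows with $A_{j1}>0$. At $t=0$, modulo $\mathbb Z$, row $j$ contributes each point of $C\cap C_j$ once.

Let $a,b$ be the monodromies of $E_t$ along a small and a large loop around $0$, chosen so that $a^{-1}b$ encircles the third singular point. Their eigenvalues are $\mathbf e(\alpha_k)$ and $\mathbf e(\beta_k)$, and $B=b-a$ has rank at most one [BH].

Choose the loops to avoid the points where the closure of $\Sigma$ meets $\{x_2=0\}$. Lifted to a fixed small $x_2$, they act on $\mathcal V$ by matrices $\hat a,\hat b$.

We claim that for small $t\neq0$ the pair $(a,b)$ is a subquotient of $(\hat a,\hat b)$. Consider the solutions in the fibre of $\mathcal V$ at $t$ that have the form $x_2^{c_i(t)}(f_0(x_1)+x_2f_1(x_1)+\cdots)$. They form a subspace invariant under both loops, as one sees by continuing the Laurent coefficients in $x_2$. The map $f\mapsto f_0$ to the solutions of $E_t$ is equivariant.

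This map is onto. Indeed, the $\Gamma$-series [GKZ]
$$\sum_{s\in(\alpha_k(t),\,c_i(t))+\mathbb Z^2}\ \frac{x^s}{\prod_l\Gamma(1-\langle A_l,s\rangle-c_l(t))}$$
are holomorphic in $t$, so they belong to $\mathcal V$. For small $t\ne0$ their leading coefficients form the Frobenius basis of $E_t$ at $0$. This proves the claim.

**Traces.** Put $m_k=\operatorname{tr}(a^kB)$. Since $B$ has rank at most one,
$$W(z,t):=\frac{\prod_k(z-\mathbf e(\beta_k))}{\prod_k(z-\mathbf e(\alpha_k))}=1-\sum_{k\ge0}\frac{m_k}{z^{k+1}}.$$
In particular the $m_k$ are holomorphic at $t=0$.

The matrix $[\hat a^k,\hat b-\hat a]\,[\hat a^l,\hat b-\hat a]$ is $O(t^2)$, and so are its eigenvalues. Its trace on our subquotient equals $2(m_km_l-m_0m_{k+l})$. Therefore
$$m_km_l\equiv m_0m_{k+l}\pmod{t^2}. \tag{4.1}$$

Up to a common sign, the orders of the zeros and poles of $W(z,0)$ are the defects of $C$. If $m_0(0)=0$, then (4.1) gives $m_k(0)=0$ for all $k$, so $C$ is tame. This is the case when there is a Puiseux polynomial basis, because the loop $a^{-1}b$ is contractible in $(\mathbb C^*)^2$.

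If $m_0(0)\neq0$, put $r=m_1/m_0$. Then (4.1) gives
$$W\equiv\frac{z-r-m_0}{z-r}\pmod{t^2}.$$
So $W(z,0)$ has one simple zero and one simple pole, and $\partial_t\log W|_{t=0}$ has no poles elsewhere.

On the other hand, consider the point $z$ corresponding to any vertex of $C$. The residue of $\partial_t\log W|_{t=0}$ there is a nonzero constant times a rational linear form in $\gamma$. This form involves $\gamma_j$ for every transversal row $j$ through the vertex, so it does not vanish. Hence $C$ has only two vertices and is wild. ∎

**Proposition 4.2.** Suppose the monodromy is abelian and $C$ is a wild circle with $n(C)>0$. Then $n(C)=1$. Let $C'\neq C$ be a circle with the same normal and $n(C')>0$. Then $C'$ is not wild. If $n(C')\ge2$, then $\kappa=0$ at all vertices of $C'$.

*Proof.* Apply Lemma 3.6 with $\psi=\varphi$. The pole order on the levels with $\operatorname{Re}s_2\gg0$ exceeds that on the levels with $\operatorname{Re}s_2\ll0$ by the multiplicity of the circle. So we may choose $N$ to make $k$ any positive integer up to the multiplicity.

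The vertex of $C$ with $\delta=1$ gives, for $k=1$, a solution with Zariski dense support. Each excluded case gives a second one:

- if $n(C)\ge2$, take the same vertex and $k=2$;
- if $C'$ is wild, take its vertex with $\delta=1$ and $k=1$;
- if $C'$ is tame, $n(C')\geq2$ and $\kappa\neq0$ at a vertex, take that vertex and $k=2$.

The two series have a common domain of convergence. They lie in different classes or differ by logarithmic terms. So no nontrivial combination of them is thin, contrary to Lemma 3.5(1). ∎

## 5. Bases in the solution space of the Horn system

Let $c$ be real. For a vertex $p$, consider the real lines $L_i=0$ with $p\in C_i$. Call their intersection points the *crossings* of $p$, and put
$$\operatorname{ind}_p(s)=\#\{i:\ p\in C_i,\ L_i(s)\le0\}.$$
Call $c$ *balanced* if, for each $p$, no three of these lines are concurrent and $\operatorname{ind}_p$ has the same value at all crossings.

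This value is then the maximum of $\operatorname{ind}_p$, because the closure of every cell contains a crossing. The set where it is attained is a disjoint union of convex *regions* $R=\{L_i\le0,\ i\in\Pi\}$. On such a region the other $L_i$ with $p\in C_i$ are positive. Put
$$f_R=\sum_{s\in R\cap(p+\mathbb Z^2)}\ \prod_{i\in\Pi}\frac{(-1)^{L_i(s)}}{\Gamma(1-L_i(s))}\prod_{i\notin\Pi}\Gamma(L_i(s))\ x^s .$$

**Lemma 5.1.** Let $c$ be spread and balanced. Suppose every region contains points of its class far from all points $L_i=L_j=0$, in the sense of Lemma 3.3. Then $\mathrm{Horn}(A,c)$ has a basis consisting of Puiseux polynomials and of series $f_R$ with $R$ unbounded.

*Proof.* The coefficients of $f_R$ satisfy the recurrences inside $R$. On a step that leaves or enters $R$, some $L_i$ with $i\in\Pi$ changes sign, and its Pochhammer factor vanishes. So $f_R$ is a solution.

Take a pair of rows whose cone contains $w$, and one of the $|\det(A_i,A_j)|$ classes in $C_i\cap C_j$. The crossing $L_i=L_j=0$ is the unique point of its region where $\langle w,\cdot\rangle$ is maximal. This gives $V$ series with disjoint supports. They converge when $\log|x|$ is near a large multiple of $w$.

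Together with the $\nu$ polynomials of Lemma 3.3 they are linearly independent. By the same lemma they form a basis. ∎

**Lemma 5.2.** Let $c$ be balanced. Let $R$ be a region of the class $p$ that lies in a strip between two opposite rows and is unbounded in the primitive direction $k$. Assume:

- the circle of the strip has only the vertices $p$ and $p'=p+k/2$;
- along the strip, $\operatorname{ind}_p$ is maximal far in the direction $k$, and one less far in the direction $-k$;
- the reverse holds for $\operatorname{ind}_{p'}$.

Then $f_R=x^\alpha\bigl(r(x)\sqrt{1-\zeta x^k}+g(x)\bigr)$, where $r$ is rational, $g$ is a Laurent polynomial and $\zeta\neq0$.

*Proof.* Parametrise a level of the strip as $s^0+\tau k$ with $s^0$ in the class $p$. Let $F(\tau)$ be the product of the transversal gamma factors. Its poles lie in $\frac12\mathbb Z$. Let $\mu$ and $\mu'$ be their maximal orders on $\mathbb Z$ and on $\frac12+\mathbb Z$. By assumption, for large $n$ the function
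$$G(\tau)=\frac{F(\tau)\sin^{\mu-1}(\pi\tau)\cos^{\mu'-1}(\pi\tau)}{\Gamma(-\tau-n)\,\Gamma(\tau-n+\frac12)}$$
is entire and has finitely many zeros.

By the multiplication and reflection formulas, $G$ is an exponential times a rational function times integer powers of $\Gamma(\pm\tau)$ and $\Gamma(\frac12\pm\tau)$. These powers must all be zero. So $G$ is an exponential times a polynomial.

For large integers $\tau$, the coefficient of $f_R$ is proportional to the leading Laurent coefficient of $F$ at $\tau$. It therefore equals $\zeta^\tau P(\tau)\Gamma(\tau-n+\frac12)/(\tau+n)!$ for a polynomial $P$. The constant $\zeta$ is the limiting ratio of consecutive coefficients and does not depend on the level.

Put $z=x^k$. Up to finitely many terms and a monomial factor, the level contributes $P(z\,d/dz)\bigl[z^{-n}(1-\zeta z)^{2n-1/2}\bigr]$. Summing over the levels proves the lemma. ∎

## 6. Maximally reducible monodromy

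The main result is the following.

**Theorem 6.1.** Let $\mathcal P$ be a convex lattice polygon with matrix $A$.

**(a)** The monodromy of $\mathrm{Horn}(A,c)$ is maximally reducible for some $c$ if and only if $\mathcal P$ is one of the following:

1. a zonotope;
2. the Minkowski sum of a lattice triangle $\Delta$ and any number of lattice segments, each parallel to a side or to a narrow median of $\Delta$, where at most one median direction is used if $\Delta$ has area $1/2$.

**(b)** $\mathrm{Horn}(A,c)$ has a Puiseux polynomial basis for some $c$ if and only if $\mathcal P$ is of type 1, or of type 2 with no median direction used.

We prove sufficiency first. We then prove necessity up to one configuration, and finally exclude that configuration.

**Proposition 6.2.** The conditions of Theorem 6.1 are sufficient.

*Proof.* Split the segments into primitive ones. A pair of opposite rows with positive integer overlap bounds a strip. It contributes $2$ to the index on the strip and $1$ elsewhere.

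**Zonotopes.** Give each pair a large integer overlap. Choose $c$ otherwise generic and real, so that different pairs have different circles and no three circles meet. Then $c$ is spread and balanced, and all regions are large parallelograms. Lemma 5.1 gives a Puiseux polynomial basis.

**Type 2: the circles.** Let $g_i$ be the lattice lengths of the sides of $\Delta$, and let $n_0$ be a positive multiple of $g_3$. Put
$$u_1=-\langle b_1,s\rangle,\qquad u_2=-\langle b_2,s\rangle,\qquad u_3=n_0-\langle b_3,s\rangle .$$
To the $i$-th side assign the forms $L=(l-u_i)/g_i$ with $0\le l<g_i$. Their circles make up the set $\{u_i\in\mathbb Z\}$, and exactly one of them passes through each class in this set. To a segment with normal $d$ assign a strip $\alpha\le\langle d,s\rangle\le\beta$ with integers $\alpha<\beta$.

Consider the circle through the origin for the median with normal proportional to $b_i-b_j$. It meets $\{u_i\in\mathbb Z\}$ and $\{u_j\in\mathbb Z\}$ only at the origin. It meets $\{u_k\in\mathbb Z\}$ at the origin and at a half-period. If two medians are used, then $\ell=3$ by (2.1), and their circles meet only at the origin. So the vertices are the classes with all $u_i\in\mathbb Z$, together with one half-period for each median used.

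**Type 2: the strips.** We place the strips in a model picture, then dilate it by a large factor and round. In the model, $u_1+u_2+u_3=\epsilon$ is small and positive.

- The strips parallel to the $i$-th side lie in $-\epsilon<u_i<0$.
- The median strips lie close to the lines $u_1-u_2=5$, $u_1-u_3=5$ and $u_2-u_3=1$, as required.
- All strips are very narrow, parallel ones are disjoint, and no crossing lies in a further strip.

After dilation $c$ is spread and all regions are large.

In a class with all $u_i\in\mathbb Z$, the index is a constant plus
$$\#\{i:u_i\ge0\}+\#\{\text{strips of the class containing }s\}.$$
This sum equals $3$ at every crossing:

- If two lines parallel to sides $i$ and $j$ cross, each contributes $1$, and $u_k>0$.
- If a median line crosses a line parallel to side $i$, each contributes $1$, and $u_j,u_k$ have opposite signs.
- If two median lines cross, $(u_1,u_2,u_3)$ is close to $(\frac{10}3,-\frac53,-\frac53)$, $(\frac{11}3,-\frac43,-\frac73)$ or $(3,-1,-2)$. Exactly one coordinate is positive.

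In a half-period class only one side direction and one median direction occur. The corresponding sum is $2$ at every crossing. Thus $c$ is balanced.

**Type 2: the basis.** Every unbounded region lies in a median strip. If no median is used, Lemma 5.1 therefore gives a Puiseux polynomial basis.

In a median strip, the index of the origin is maximal at the end where $u_i,u_j\to+\infty$. The index of the half-period is maximal at the end where $u_k\to+\infty$. Each is one less at the other end. So Lemma 5.2 applies to every unbounded $f_R$.

Continuing $f_R$ around $\zeta x^k=1$ shows that $x^\alpha r\sqrt{1-\zeta x^k}$ and $x^\alpha g$ are both solutions. The first spans an invariant line. The space of Puiseux polynomial solutions splits into invariant lines according to classes. Hence the monodromy is maximally reducible. ∎

**Proposition 6.3.** Suppose the monodromy of $\mathrm{Horn}(A,c)$ is abelian, $\mathcal P$ is not a zonotope, and the rows have at least four directions. Then some circle is wild, and one of the following holds.

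1. $\mathcal P$ is of type 2.
2. There are exactly three essential circles. They have multiplicity one and no common point, their normals are those of a triangle of area $1/2$, and all other directions are normal to its medians.

*Proof.* Apply to $c$ a $\mathbb Q$-linear map $\mathbb C\to\mathbb R$ that fixes $1$ and is injective on the span of $1,c_1,\dots,c_m$. This preserves all incidences. So we may regard the circles as closed geodesics on $(\mathbb R/\mathbb Z)^2$.

Let $\mathcal G$ be the union of the essential circles. Since $\mathcal P$ is not a zonotope, they have at least three directions.

**Case 1: no point lies on exactly two essential circles.** The graph $\mathcal G$ cuts the torus into convex polygons. Its numbers of vertices, edges and faces satisfy
$$v-e+f=0,\qquad e\ge3v,\qquad 2e\ge3f.$$
So all its vertices are triple points and all its faces are triangles.

The lift of $\mathcal G$ to the plane is then combinatorially the regular triangular tiling. Its lines form three families. Lines in one family are disjoint, hence parallel, and the triple points force equal spacing. Thus $\mathcal G=\bigcup_i\{u_i\in\mathbb Z\}$, where the $u_i$ are affine functions with sum zero and integer linear parts $b_i$.

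Let $C$ be a circle in a fourth direction. After renumbering, it meets the three families in $k_1$, $k_2$ and $k_1+k_2$ points, with $k_1,k_2\geq1$. One of the points on the third family is not a triple point, and there the defect of $C$ is nonzero. By Proposition 4.1, $C$ is wild.

Therefore $k_1=k_2=1$, and the essential circle through that point has multiplicity $n'=\pm1$. The first two families are single circles, and the third has one or two. Measure multiplicities with respect to the $b_i$. The relation $\sum A_j=0$ says that the first two circles have the same multiplicity $n$, and that $n$ is the mean multiplicity in the third family. We may assume $n>0$.

The first circle has a defect $\pm(n-n')$. If $n\neq n'$, this circle is wild, so $n=1$ by Proposition 4.2. The defect is then $\pm2$, which is impossible. Hence all multiplicities equal $1$.

So $\mathcal P$ is the sum of the triangle with normals $b_i$ and of segments. Each segment not parallel to a side is parallel to a narrow median and has a wild circle. Two wild circles meet in at most two points. By (2.1), two median directions cannot occur when $\ell=1$. Thus $\mathcal P$ is of type 2.

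**Case 2: a point $p$ lies on exactly two essential circles $Y_1,Y_2$.** Both have nonzero defect at $p$. So both are wild and have multiplicity one. The determinant of their normals is $\pm1$ or $\pm2$.

Suppose it is $\pm2$. Take the normals to be $(1,1)$ and $(1,-1)$. The only other possible directions are $(1,0)$ and $(0,1)$. A circle parallel to $Y_1$ passes through both vertices of $Y_2$ and hence equals $Y_1$; likewise for $Y_2$. So $\mathcal P$ is the triangle with normals $(1,1),(1,-1),(-2,0)$ plus segments. The direction $(0,1)$ is normal to a narrow median, and $\mathcal P$ is of type 2.

Suppose it is $\pm1$. Take the normals to be $(1,0)$ and $(0,1)$, and $p=0$. Let $q_1=(0,t_1)$ and $q_2=(t_2,0)$ be the other vertices of $Y_1$ and $Y_2$. Any further essential circle can meet $Y_i$ only in $q_i$. So it is one of
$$Y_1'=\{s_1=t_2\},\qquad Y_2'=\{s_2=t_1\},\qquad E,\qquad F,$$
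where $E$ and $F$ pass through $q_1,q_2$ and have normals $(1,1)$ and $(1,-1)$. Let $n_1,n_2,n_E,n_F$ be the multiplicities with respect to $(1,0),(0,1),(1,1),(1,-1)$. Then
$$1+n_1+n_E+n_F=0,\qquad 1+n_2+n_E-n_F=0.$$

The point $Y_1'\cap Y_2'$ lies on neither $E$ nor $F$. If $n_1n_2\ne0$, then both $Y_i'$ are wild and $|n_i|=1$. Proposition 4.2 gives $n_1=n_2=-1$. Then $n_E=n_F=0$ and $\mathcal P$ is a zonotope, which was excluded.

By symmetry we may thus assume $n_1=0$. Then $n_2=2n_F$ and $n_E=-1-n_F$. If $n_F\neq0$, the defect of $F$ at $q_1$ is $1+n_2+n_E=n_F$. So $|n_F|\le1$, and three cases remain.

- **$n_F=1$.** Here $n(Y_2')=2$. The essential rows that cross $Y_2'$ at $q_1$ are $(1,0)$, $(1,-1)$ and twice $(-1,-1)$. So the defect is zero and $\kappa=\pm3$. Since $Y_2$ is wild with the same normal, this contradicts Proposition 4.2.
- **$n_F=-1$.** The essential rows through $q_1$ are $(1,0)$, $(-1,1)$ and twice $(0,-1)$. Let a circle have a fourth normal $d$. It meets $Y_2'$ only in $q_1$, since at any other point its defect would be $\pm2$. So $|\det(d,(0,-1))|=1$. As $Y_1$ and $F$ are wild, the determinants of $d$ with $(1,0)$ and $(-1,1)$ have modulus at most two. Their sum is $\pm1$, so their signs are opposite. The defect at $q_1$ is then $\pm2$, a contradiction.
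- **$n_F=0$.** The essential circles are $Y_1,Y_2,E$, and all three are wild. A fourth direction has nonzero determinants of modulus at most two with their normals. These sum to zero, so they are $\pm(1,1,-2)$. This is alternative 2. ∎

**Proposition 6.4.** In alternative 2 of Proposition 6.3, if the monodromy is maximally reducible, then only one median direction occurs.

*Proof.* Suppose that at least two occur. Below, $\{i,j,k\}=\{1,2,3\}$.

**Step 1: the circles.** Write the essential circles as $B_i=\{u_i\in\mathbb Z\}$, with normals $b_i$ and with $u_1+u_2+u_3$ a non-integer constant. The circle $B_i$ is wild, with vertices $p_j=B_i\cap B_k$ and $p_k=B_i\cap B_j$.

A circle with normal $b_j-b_k$ must contain both of these vertices. This forces $\sum u_i\equiv\frac12$. The only possible further circles are then
$$X_i=\{u_j-u_k\in\tfrac12+\mathbb Z\},\qquad B_i'=\{u_i\in\tfrac12+\mathbb Z\}.$$
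They are inessential, and the $X_i$ are tame. Direct inspection shows the following.

- Only $B_i,B_j,B_k',X_i,X_j$ can pass through $p_k$.
- The two points of $X_i\cap X_j$ other than $p_k$ lie on no third circle.
- The two points of $X_i\cap B_i'$ lie on no third circle.

**Step 2: overlaps.** Let $C$ be an inessential circle with $K$ rows of each sign. Define the *excess* of a level as the pole order of $\varphi$ on it minus $K$. Call $C$ *overlapping* if some excess is positive.

Order the rows of each sign by the position of their lines $L=0$, and pair them in this order. The sum $\omega(C)$ of the $K$ overlaps is the total excess of all levels. The circle is overlapping exactly when one of these overlaps is positive.

An interval of levels of maximal positive excess is bounded by an opposite pair. By Lemma 3.1 it contains at least $h(C)$ levels.

If $C$ is not overlapping for one of $c,c^*$, then all its overlaps for the other are at least $h(C)$. In that case it is overlapping for the other parameter, with no negative excess. By Lemma 3.2 both parameters have maximally reducible monodromy, so Steps 3 and 4 apply to both.

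**Step 3: levels of positive excess.** The wild circle $B_1$ gives a non-thin solution of $\mathcal D\varphi$ by Lemma 3.6. So Lemma 3.5(2) applies.

Let a level of $X_i$ have excess at least $k$, where $k=1$ or $2$. Multiply $\varphi$ by a polynomial in the level coordinate so that the pole order becomes $K+k$ on this level and at most $K$ on all others. For any class, the series of Lemma 3.6 with $N=K$ is supported on this one level. It is thin, hence zero.

At the class $p_j$ we have $\delta=0$. We also have $\kappa\ne0$, because exactly two essential circles cross $X_i$ there and they are not parallel. Hence $k=2$ is impossible: *no excess of $X_i$ exceeds one.*

For $k=1$, the term at $s$ is the residue at a pole of order $\#\{j\in J_+\cup J_-:L_j(s)\le0\}-|J_+|$. It is nonzero if this order is positive. So at every point $s$ of a level of positive excess,
$$\#\{j\in J_+\cup J_-:\ L_j(s)\le0\}\le|J_+|=|J_-|. \tag{6.1}$$

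Move along the level within one class, and put $n_j=|A_{j1}|$ in the coordinates of §3.4. A row in $J_-$ has poles from step $\lceil L_j(s)/n_j\rceil$ on. A row in $J_+$ has poles up to step $-\lceil L_j(s)/n_j\rceil$. By (6.1), the $r$-th smallest starting step exceeds the $r$-th smallest final step, for every $r$. Summing over $r$ gives
$$\sum_{j\in J_+\cup J_-}\Bigl(\Bigl\lceil\frac{L_j(s)}{n_j}\Bigr\rceil-\frac12\Bigr)\ge0. \tag{6.2}$$

**Step 4: which circles overlap.** By (6.1) and Step 1, $X_i$ and $B_i'$ are not both overlapping.

Neither are $X_i$ and $X_j$. Their normals have determinant $\pm3$, so one of them has $h\ge2$. If both were overlapping, there would be two points on adjacent levels where both excesses are positive. These points lie in different classes. One of the classes is not $p_k$, and there (6.1) fails.

Every circle $X_i$ that is present overlaps for $c$ or for $c^*$. So exactly two are present. After renumbering, $X_1$ overlaps only for $c$, and $X_2$ only for $c^*$. Then $B_2'$ does not overlap for $c^*$, and $B_1'$ does not overlap for $c$. Using a star for quantities attached to $c^*$, and $\omega=0$ for absent circles, we obtain
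$$\omega(B_2')\ge0,\qquad \omega^*(B_1')\ge0,\qquad \omega(B_3')+\omega^*(B_3')\ge0. \tag{6.3}$$

**Step 5: the contradiction.** Let $r_i\ge1$ be the number of rows on $B_i$, and $K_i\geq1$ the number of pairs on $X_i$. Put $\Lambda_i=\sum_{C_j=B_i}(L_j-\frac12)$, an affine function with linear part $b_i$. The sum $S=\Lambda_1+\Lambda_2+\Lambda_3$ is constant. The function $y=\Lambda_2-\Lambda_3$ changes by one between adjacent levels of $X_1$.

We apply (6.2) on $X_1$ and estimate its terms.

- A row on $B_2,B_3,B_2'$ or $B_3'$ has $n_j=1$ and contributes $L_j-\frac12$.
- A row on $B_1$ has $n_j=2$ and contributes at most $\frac12(L_j-\frac12)+\frac14$.
- A pair on $X_2$ has $n_j=3$ and overlap $\omega\le0$. It contributes at most $\lfloor(2-\omega)/3\rfloor\le(1-\omega)/2$.

In the classes $p_3$ and $p_2$ respectively, this gives
$$\frac{S+y}2+\frac{r_1}4-\omega(B_3')+\frac{K_2-\omega(X_2)}2\ge0,\qquad \frac{S-y}2+\frac{r_1}4-\omega(B_2')\ge0 .$$

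All excesses of $X_1$ are $0$ or $1$, so exactly $\omega(X_1)$ levels have excess one. Use the first inequality on the one with the least $y$, and the second on the one with the greatest $y$. Adding them, we get
$$S+\frac{r_1}2-\frac{\omega(X_1)-1}2+\frac{K_2-\omega(X_2)}2-\omega(B_3')-\omega(B_2')\ge0 .$$
The same argument for $c^*$ and $X_2$ gives
$$S^*+\frac{r_2}2-\frac{\omega^*(X_2)-1}2+\frac{K_1-\omega^*(X_1)}2-\omega^*(B_3')-\omega^*(B_1')\ge0 .$$

Let $h_i=|b_{i1}|+|b_{i2}|$ in the original coordinates. The definition of $c^*$ gives
$$S+S^*=-\tfrac12\sum_i r_ih_i,\qquad \omega(X_i)+\omega^*(X_i)=K_ih(X_i).$$
Add the two inequalities and use (6.3). The result is
$$r_1(h_1-1)+r_2(h_2-1)+r_3h_3+K_1(h(X_1)-1)+K_2(h(X_2)-1)\le2 .$$
The $b_i$ are pairwise non-parallel, so $h_1+h_2+h_3\ge4$, and the first three terms add up to at least $2$. One of the last two terms is positive by Step 4. This is a contradiction. ∎

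*Proof of Theorem 6.1.* Sufficiency is Proposition 6.2.

For necessity, let $\mathcal P$ not be a zonotope. If its rows have only three directions, removing opposite pairs leaves a triangle. Then $\mathcal P$ is of type 2 with no median used.

Suppose there are at least four directions. Maximally reducible monodromy is abelian, so Propositions 6.3 and 6.4 prove (a). Proposition 6.3 also provides a wild circle, which by Proposition 4.1 rules out a Puiseux polynomial basis. This proves (b). ∎

In particular, the equivalence in [ST, Corollary 6.7] between maximal reducibility and Puiseux polynomial bases fails exactly for the polygons of type 2 that use a median.

**Example 6.5.** Take the rows $(-1,0),(0,-1),(1,1),(1,-1),(-1,1)$, which are those of Horn's series $G_1$, and let $c=(0,0,0,-2,1)$. The polygon is a pentagon with four side directions, so it is not on the list of [ST].

Put $\Theta=\theta_1+\theta_2$ and $u=\theta_1-\theta_2$. Up to sign, the operators are
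$$x_1\Theta(u-2)-\theta_1(u-1),\qquad x_2\Theta(u-1)-\theta_2(u-2).$$
Multiply them on the left by $u-2$ and $u-1$ respectively. For any solution $f$, the function $g=(u-1)(u-2)f$ then satisfies $x_j\Theta g=\theta_jg$ for $j=1,2$. So $g$ is constant, and
$$f=\mathrm{const}+x_2^{-1}F(z)+x_2^{-2}G(z),\qquad z=x_1x_2.$$

With $\vartheta=z\,d/dz$, the system becomes
$$\vartheta G=-z(2\vartheta-1)F,\qquad(\vartheta-1)(2G+F)=0.$$
Its solution space is two-dimensional. It is spanned by $(F,G)=(-2,\,1-2z)$ and $(F,G)=(-2,1)\sqrt{1-4z}$. This gives the basis displayed in the introduction. The monodromy group is generated by $\mathrm{diag}(1,1,-1)$.

**Example 6.6.** For every $n\ge1$, the triangle with vertices $(0,0),(n,1),(0,2)$ has a horizontal narrow median. So horizontal segments may be added to it, along with segments parallel to its sides.

All three medians of the triangle with vertices $(1,0),(0,1),(-1,-1)$ are narrow. Adding segments in the directions $(1,0),(0,1),(1,1)$ gives nonagons with six side directions. Their systems have maximally reducible monodromy for suitable parameters, but never a Puiseux polynomial basis.
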